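\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\field}{\mathbb{K}}
\newcommand{\lex}{<_{\mathrm{lex}}}

\begin{document}

\title[Lexicographic Shellings of Injective Words]
{Lexicographic Shellings for Injective Words and Commutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a simplicial complex on a finite alphabet $S$. Jonsson and Welker studied two Boolean cell complexes made from the injective words supported on faces of $\Delta$:
\begin{itemize}
\item[$\triangleright$] the complex $\Gamma(\Delta,P)$ of words that respect a partial order $P$;
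\item[$\triangleright$] the complex $\Gamma/G(\Delta)$ of words up to the commutations allowed by a graph $G$.
\end{itemize}
They proved, by two different methods, that both inherit shellability from $\Delta$. We give one short proof for both. It orders the maximal cells first by content and then by lexicographically least representative, and it verifies the shelling condition by moving a single letter to the left.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite alphabet $S$. All words in this paper are \emph{injective}, meaning that they have no repeated letters. The \emph{content} $c(w)$ of a word $w$ is its set of letters. For $A\subseteq S$ we write $w|_A$ for the subword formed by the letters of $w$ that lie in $A$, and we write $w-s$ for $w$ with the letter $s$ deleted. A \emph{Boolean cell complex} is a regular CW-complex in which the faces of any cell, including the empty face, form a Boolean lattice. We do not distinguish such a complex from its face poset.

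For a simplicial complex $\Delta$ on $S$, Jonsson and Welker \cite{JW} consider the following Boolean cell complexes.
\begin{itemize}
\item $\Gamma(\Delta)$ consists of the words $w$ with $c(w)\in\Delta$, ordered by the subword relation.
\item For a partial order $P=(S,\le_P)$, the subcomplex $\Gamma(\Delta,P)$ consists of those $w\in\Gamma(\Delta)$ in which $s$ precedes $t$ whenever $s,t\in c(w)$ and $s<_P t$.
\item For a simple graph $G=(S,E)$, say that distinct letters $s,t$ \emph{commute} if $\{s,t\}\notin E$. Write $v\sim w$ if $v$ can be turned into $w$ by repeatedly swapping two consecutive letters that commute, and let $[w]$ be the class of $w$. Then $\Gamma/G(\Delta)$ consists of the classes $[w]$ with $c(w)\in\Delta$. Here $[v]$ is a face of $[w]$ if some member of $[v]$ is a subword of some member of $[w]$.
\end{itemize}

Our purpose is to give a short and self-contained proof of their main theorem.

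\begin{theorem}[{\cite[Theorem 1.2]{JW}}]\label{shell-thm}
If $\Delta$ is shellable, then so are
\begin{itemize}
\item[(i)] $\Gamma(\Delta,P)$, for every partial order $P$ on $S$;
\item[(ii)] $\Gamma/G(\Delta)$, for every simple graph $G$ on $S$.
\end{itemize}
\end{theorem}

In \cite{JW}, part (i) is proved by induction on $P$. The complex is split into the deletion and the star of a suitable edge, and shellings of the two pieces are glued together. For part (ii), the classes are encoded as acyclic orientations, these are compared through the least vertex reachable from each vertex, and a partition into intervals is built from this comparison. We replace both arguments by one exchange property of words, Lemma~\ref{exchange-lem}. It requires no induction on $P$, no stars or links, and no orientations.

When $\Delta$ is a simplex, the topology of $\Gamma(\Delta)$ was first studied by Farmer \cite{Farmer}, and its lexicographic shelling is due to Bj\"orner and Wachs \cite{BW83}. Our order extends theirs. Elizalde, Hanlon and Hersh \cite{EHH} recently used the lexicographic order to shell many subcomplexes defined by pattern avoidance. Representing a commutation class by its least word goes back to Anisimov and Knuth \cite{AK}. What we add is the verification that this order remains a shelling in the presence of $P$ or $G$. Another approach to $\Gamma/G(\Delta)$ for a simplex $\Delta$ is that of Ragnarsson and Tenner \cite{RT1}, who construct a Morse matching by induction on the edges of $G$.

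Jonsson and Welker derive two further results from Theorem~\ref{shell-thm}. We abbreviate Cohen-Macaulay to CM, and $\field$ denotes a field or $\mathbb{Z}$.

\begin{theorem}[{\cite[Theorem 1.3]{JW}}]\label{cm-thm}
Each of the following properties passes from $\Delta$ to $\Gamma(\Delta,P)$ and to $\Gamma/G(\Delta)$: sequentially homotopy CM, sequentially CM over $\field$, homotopy CM, and CM over $\field$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{JW}}]\label{partition-thm}
For every simplicial complex $\Delta$, the complex $\Gamma(\Delta)$ is partitionable.
\end{theorem}

Theorem~\ref{shell-thm} is proved in Sections~\ref{aux-sec} and~\ref{shell-sec}. For completeness, the last two sections deduce the other two theorems from it. Those deductions follow \cite{JW} and are not new.

\section{Auxiliary lemmas}\label{aux-sec}

We treat the two parts of Theorem~\ref{shell-thm} together. In part (i) let $G$ be the complete graph, so that no two letters commute. In part (ii) let $P$ be the antichain. Call a word \emph{admissible} if it has no subword $ts$ with $s<_P t$. In either part, the complex in question is
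$$
\Gamma=\{[w] : w \text{ is admissible and } c(w)\in\Delta\}.
$$

We begin with two routine facts, which also appear in \cite{JW}.

\begin{lemma}\label{basic-lem}
\
\begin{itemize}
\item[(a)] If $v\sim w$, then $v|_A\sim w|_A$ for all $A\subseteq S$, and any two letters that occur in opposite orders in $v$ and $w$ commute.
\item[(b)] If $w$ is admissible and $c(w)\subseteq\tau\subseteq S$, then $w$ is a subword of an admissible word with content $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A swap of consecutive commuting letters changes the order of that pair only. On the subword with letters in $A$, it acts either as the same swap or trivially.

(b) Add the missing letters one at a time. Put a new letter $s$ directly before the first letter $t$ with $s<_P t$, or at the end if there is no such $t$. All letters above $s$ in $P$ then follow $s$. All letters below $s$ precede it, since they are also below $t$ when $t$ exists.
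\end{proof}

By (a), the faces of $[w]$ are exactly the classes $[w|_A]$, one for each $A\subseteq c(w)$. They form a Boolean lattice, so $\Gamma$ is indeed a Boolean cell complex. By (b), the cell $[w]$ is maximal if and only if $c(w)$ is a maximal face of $\Delta$. In particular, $\Gamma$ is pure if $\Delta$ is pure.

Fix a linear order $<$ on $S$ that extends $P$. Letters are always compared in this order unless $P$ is mentioned. Words with the same content are compared in the resulting lexicographic order $\lex$. An admissible word is \emph{normal} if it is the least word in its class.

\begin{lemma}\label{exchange-lem}
Let $w$ be a normal word with content $\tau$, and let $A\subseteq\tau$. Suppose that an admissible word $w'$ with content $\tau$ satisfies
$$
w'\lex w \quad\text{and}\quad w'|_A\sim w|_A.
$$
Then there are a letter $s\in\tau\setminus A$ and an admissible word $w''$ with content $\tau$ such that
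$$
w''\lex w \quad\text{and}\quad w''-s\sim w-s.
$$
\end{lemma}

\begin{proof}
Let $u$ be the longest common prefix of $w$ and $w'$, and let $b$ be the next letter of $w'$. Then
$$
w=u\,x\,b\,y, \qquad w'=u\,b\,z
$$
for words $x,y,z$, where $x$ begins with a letter $a>b$. All letters of $x$ follow $b$ in the admissible word $w'$, so none is below $b$ in $P$. Hence $w$ stays admissible when $b$ is moved in front of any letter of $x$.

\smallskip
\noindent{\sf Case 1:} $b\notin A$. Take $s=b$ and $w''=u\,b\,x\,y$.

\smallskip
From now on let $b\in A$. Since $w'|_A\sim w|_A$, Lemma~\ref{basic-lem}(a) gives
\begin{equation}\label{commute-eq}
\text{every letter of $x$ that lies in $A$ commutes with $b$.}
\end{equation}
The set $B=c(x)\setminus A$ is therefore nonempty, for otherwise $u\,b\,x\,y$ would be a smaller word in the class of the normal word $w$.

\smallskip
\noindent{\sf Case 2:} $\min B<b$. Take $s=\min B$, and obtain $w''$ from $w$ by moving $s$ to the front of $x$. Then $w''-s=w-s$, and $w''\lex w$ because $s<b<a$. In part (ii) every word is admissible. In part (i) no letters commute, so $B=c(x)$ by \eqref{commute-eq}. Thus $s$ has passed only larger letters, and $w''$ is admissible because $<$ extends $P$.

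\smallskip
\noindent{\sf Case 3:} $\min B>b$. Let $s$ be the rightmost letter of $x$ that lies in $B$. Write $x=x_1\,s\,x_2$ and take
$$
w''=u\,x_1\,b\,s\,x_2\,y.
$$
This word is admissible, as noted above, and $w''\lex w$ because $b<s$. By \eqref{commute-eq}, the letter $b$ commutes with all letters of $x_2$, so $w''-s\sim w-s$.
\end{proof}

\section{Shellable complexes}\label{shell-sec}

A \emph{shelling} of a Boolean cell complex is an ordering $F_1,\dots,F_m$ of its maximal cells with the following property.
\begin{itemize}
\item[(S)] Every face of $F_j$ that lies in an earlier maximal cell is contained in a codimension one face of $F_j$ that lies in an earlier maximal cell.
\end{itemize}
Let $R_j$ be the face of $F_j$ spanned by those vertices whose opposite face in $F_j$ lies in an earlier maximal cell. Then (S) says precisely that the faces of $F_j$ lying in no earlier maximal cell form the interval $[R_j,F_j]$. These intervals partition the complex, which is the form in which shellings appear in \cite{JW}.

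Shellable complexes in \cite{JW} are also required to be pure, and we have seen that purity passes from $\Delta$ to $\Gamma$. The proof below does not use purity, so it covers nonpure shellings in the sense of \cite{BW96} as well.

\begin{proof}[Proof of Theorem~{\rm\ref{shell-thm}}]
Let $\tau_1,\dots,\tau_r$ be a shelling of $\Delta$. List the maximal cells of $\Gamma$ with content $\tau_1$ first, then those with content $\tau_2$, and so on. List cells of equal content in the lexicographic order of their normal words.

To check (S), let $w$ and $w'$ be normal words with contents $\tau_j$ and $\tau_i$, and suppose that $[w']$ comes before $[w]$. Let $[w|_A]$, where $A\subseteq\tau_j$, be a face of both. We need a letter $s\in\tau_j\setminus A$ such that $[w-s]$ lies in a maximal cell that comes before $[w]$.

If $i=j$, then $w'\lex w$ and $w'|_A\sim w|_A$. Take $s$ and $w''$ from Lemma~\ref{exchange-lem}. The cell $[w'']$ contains $[w-s]$. It comes before $[w]$, since its normal word is at most $w''\lex w$.

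If $i<j$, then $A\subseteq\tau_i\cap\tau_j$. By (S) for $\Delta$, there are $s\in\tau_j\setminus A$ and $k<j$ with $\tau_j\setminus\{s\}\subseteq\tau_k$. By Lemma~\ref{basic-lem}(b), the face $[w-s]$ lies in a cell with content $\tau_k$, and this cell comes before $[w]$.
\end{proof}

As in \cite{JW}, the shelling also counts the spheres in $\Gamma/G(\Delta)$. Following \cite{EHH}, call a letter of a word an \emph{ephemeral record} if it is larger than all letters before it and is not directly followed by a smaller letter.

\begin{corollary}\label{sphere-cor}
Let $\Delta$ be pure of dimension $d$, and let $[\sigma_1,\tau_1],\dots,[\sigma_r,\tau_r]$ be the intervals of a shelling of $\Delta$. Then $\Gamma/G(\Delta)$ has the homotopy type of a wedge of $d$-spheres. There is one sphere for each pair $(j,w)$ such that $w$ is a normal word with content $\tau_j$ whose ephemeral records all lie in $\sigma_j$.
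\end{corollary}

\begin{proof}
A shelling yields one sphere for each maximal cell all of whose codimension one faces lie in earlier maximal cells. Let $w$ be normal with content $\tau_j$, and let $s\in\tau_j$. By Lemma~\ref{basic-lem}(b), the face $[w-s]$ lies in an earlier maximal cell of different content if and only if $s\in\sigma_j$. It remains to show that it lies in an earlier cell of content $\tau_j$ if and only if $s$ is not an ephemeral record.

If $s$ is not an ephemeral record, we can move it in front of an earlier larger letter or swap it with a smaller successor. This gives a smaller word containing $w-s$. For the converse, run the proof of Lemma~\ref{exchange-lem} with $A=\tau_j\setminus\{s\}$. In Cases 1 and 2, the larger letter $a$ precedes $s$. In Case 3 we have $u\,x_1\,s\,b\,x_2\,y\sim w$. Since $w$ is normal, the successor of $s$ in $w$ is at most $b<s$.
\end{proof}

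For a simplex and the complete graph, this description is in \cite{EHH}. For a simplex and an arbitrary graph, Ragnarsson and Tenner \cite{RT2} index a homology basis by a set of derangements.

\begin{example}
Let $\Delta$ be the simplex on $1<2<3<4$, and let the commuting pairs be $\{1,4\}$ and $\{2,3\}$. Take $A=\{2,3\}$ in Lemma~\ref{exchange-lem}. For $w=3124$ and $w'=2134$, Case 2 gives $s=1$ and $w''=1324$. For $w=1423$ and $w'=1324$, Case 3 gives $s=4$ and $w''=1342$. The normal words of length four without ephemeral records are $2143$, $3142$, $4213$, $4231$ and $4312$. Hence $\Gamma/G(\Delta)$ is homotopy equivalent to a wedge of five $3$-spheres.
\end{example}

\section{Cohen-Macaulay complexes}

A simplicial complex is \emph{sequentially homotopy CM} if, for the link $L$ of every face and for $0\le k\le\dim L$, the maximal faces of $L$ of dimension at least $k$ generate a $(k-1)$-connected complex. It is \emph{sequentially CM over $\field$} if these complexes have no reduced homology over $\field$ below degree $k$. The properties \emph{homotopy CM} and \emph{CM over $\field$} are obtained by requiring purity in addition.

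A poset has one of these properties if its order complex does, and a Boolean cell complex has it if its poset of nonempty cells does. For simplicial complexes the two readings agree \cite{BWW09}. A pure shellable Boolean cell complex has a shellable barycentric subdivision \cite{Bjorner}, and is therefore homotopy CM. A poset $Q$ is \emph{semipure} if $Q_{\le q}$ is pure for all $q\in Q$.

We use the fiber theorem of Bj\"orner, Wachs and Welker.

\begin{proposition}[{\cite[Theorem 5.1]{BWW05}}]\label{fiber-prop}
Let $f:R\to Q$ be a surjective, order-preserving and rank-preserving map of finite semipure posets such that every fiber $f^{-1}(Q_{\le q})$ is homotopy CM. If $Q$ is sequentially homotopy CM, or sequentially CM over $\field$, then $R$ has the same property.
\end{proposition}

\begin{proof}[Proof of Theorem~{\rm\ref{cm-thm}}]
The content map sends the nonempty cells of $\Gamma$ onto the nonempty faces of $\Delta$, and it preserves order and rank. Both posets are semipure. The fiber over the faces of $\sigma$ consists of the nonempty cells of $\Gamma(2^\sigma,P)$ or of $\Gamma/G(2^\sigma)$. This complex is pure and shellable by Theorem~\ref{shell-thm}, so Proposition~\ref{fiber-prop} gives the two sequential statements. The other two follow because purity passes from $\Delta$ to $\Gamma$.
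\end{proof}

\section{Partitionable complexes}

A Boolean cell complex is \emph{partitionable} if it is a disjoint union of intervals whose top elements are maximal cells.

\begin{proof}[Proof of Theorem~{\rm\ref{partition-thm}}]
Order the maximal faces of $\Delta$ arbitrarily. For $w\in\Gamma(\Delta)$, let $f(w)$ be the first of them that contains $c(w)$. If $c(v)\subseteq c(w)\subseteq f(v)$, then $f(w)=f(v)$, since no earlier maximal face contains even $c(v)$.

Group the words $w$ according to their shortest prefix $v$ with $f(v)=f(w)$. By the preceding remark, the group belonging to such a prefix $v$ is
$$
\{vz : z\in\Gamma(2^\rho)\}, \qquad\text{where } \rho=f(v)\setminus c(v).
$$
By Theorem~\ref{shell-thm}, the complex $\Gamma(2^\rho)$ is a disjoint union of intervals $[z_1,z_2]$ with $c(z_2)=\rho$. The corresponding intervals $[vz_1,vz_2]$ partition the group of $v$. Each $vz_2$ is a maximal cell, because its content is $f(v)$.
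\end{proof}

\end{document}
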